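\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\bCF}{\overline{\mathrm{CF}}}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Point Identification and Inference in Sparse Strategic Network Formation with Fixed Effects and Unrestricted Equilibrium Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study logit network formation with individual fixed effects and a taste for transitivity, measured by the Jaccard index or a similar statistic. Gao, Li and Xu (2026) point identify this model from tetrads that are isolated from the rest of the game and have a unique equilibrium. We remove both conditions and allow any equilibrium selection. In one network with $n$ agents, bounded heterogeneity and degrees of order $d=o(n)$, the strategic coefficient is consistently estimable if and only if $d\to\infty$. Our estimator adds an explicit quadratic penalty to the tetrad logit. Under a rank condition it is asymptotically normal throughout this range, with feasible standard errors, and attains the minimax rates $(nd)^{-1/2}$ for homophily and $(d+d^3/n)^{-1/2}$ for transitivity. Without the penalty the tetrad logit is inconsistent when $d=O(\sqrt n)$, and in homogeneous networks it converges to three times the true coefficient.
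\end{abstract}

\section{Introduction}

A taste for transitive links is hard to measure from one network. Sociable agents share friends whether or not they value doing so, and the friends that two agents share are themselves an equilibrium outcome.

\citet{GLX}, henceforth GLX, study a model with both complications. Their Theorems 1 and 2 bound the parameters by tetrad inequalities. Their Theorem 4 gives point identification under logistic shocks. It requires that the shocks of a tetrad affect no outside link, that the tetrad have a locally unique equilibrium, and that certain conditional probabilities be estimable from one network. The first two requirements concern unobservables, so the conditional logit that GLX propose cannot screen for them. Their primitive conditions for estimation restrict equilibrium selection, and they give no rate or limit distribution.

This paper removes these requirements for a class of statistics that includes the Jaccard index used in GLX's simulations. Let degrees be of order $d=o(n)$. The strategic coefficient $\gamma_0$ may have any sign and size, and selection may depend on all shocks in any way.

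First, we show that a penalized tetrad logit is consistent whenever $d\to\infty$, however slowly. No rank condition on the endogenous covariate is needed. If $d$ is bounded, no consistent estimator of $\gamma_0$ exists.

Second, the estimator is asymptotically normal and centered at the truth, and its standard errors are computed from the observed network. This uses an additional rank condition only when $d/\sqrt n$ is unbounded. Its rates are minimax optimal, even for a researcher who knows the fixed effects and the selection rule.

Third, the penalty cannot be dropped. For fixed $\gamma_0\ne0$, the bias of the unpenalized estimator dominates its sampling error throughout the range, and the estimator is inconsistent when $d=O(\sqrt n)$.

Our results have a definite scope. We keep the logistic assumption, and we take covariates and differences between fixed effects to be bounded. We do not treat dense networks, spatial scaling, or unnormalized counts of common friends. The optimality claims concern rates, not constants.

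\subsubsection*{Related Literature}

The tetrad logit is due to \citet{graham}; \citet{jochmans} develops inference for a directed version in sparse networks. Links are conditionally independent in both papers. The regressors and admissible tetrads that we use are those of GLX.

\citet{GL} construct conservative finite-sample confidence sets under arbitrary selection, in a model without fixed effects. \citet{PG} allow fixed effects and arbitrary selection, and test $\gamma_0=0$. Our lower bound uses their insight that multiplicity is of second order near that null. \citet{DGS} estimate transitivity with pair effects from several waves of a network formed myopically. \citet{CJ} use subgraph counts in a model where triangles form directly.

\citet{leung} and \citet{LM} prove limit theorems under bounded expected degree, subcritical interaction and decentralized selection. Our comparison with a graph of potential links follows their use of robust and non-robust links. The central limit theorem of \citet{menzel} requires the relevant subnetwork probabilities to be pinned down by network aggregates. Here local outcomes need not be unique, and selection is shown to be negligible.

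We work with iterated dominance, as do \citet{AT}. To control it we adapt the self-avoiding-walk recursion of \citet{weitz} and the cavity method for random payoffs of \citet{GGW}. The penalty plays the role of the Jacobian in a spatial autoregression \citep{ord}.

\medskip
Section \ref{sec:model} sets up the model. Section \ref{sec:id} derives the corrected tetrad restriction, and Section \ref{sec:limit} gives its limit theory. Section \ref{sec:point} contains the main theorems, and Section \ref{sec:con} concludes. Proofs are in the Appendix.

\section{Model and Assumptions}\label{sec:model}

\subsection{Model Setup}

There are $n$ agents. An undirected network $y$ has entries $y_e\in\{0,1\}$ indexed by dyads $e=ij$. Let $D_i(y)$ be the degree of $i$, and let $\CF_{ij}(y)=\sum_l y_{il}y_{jl}$. The transitivity statistic is
\[
X_{ij}=\kappa_{ij}\,\CF_{ij},\qquad \kappa_{ij}=1/u(D_i,D_j,\CF_{ij}),
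\]
with $X_{ij}=0$ when $\CF_{ij}=0$. The function $u(a,b,c)$ is known. On $\{a,b>0,\ 0\le c\le\min(a,b)\}$ it is positive, continuously differentiable, homogeneous of degree one, symmetric in $(a,b)$, and at least $c$. The Jaccard, Dice and cosine indices have $u=a+b-c$, $(a+b)/2$ and $\sqrt{ab}$.

Let $\phi_e(y)$ be $X_e$ evaluated with the link $e$ deleted.\footnote{Deleting the own link follows \citet{GL}. Theorems \ref{thm:main} and \ref{thm:bias} also hold with $\phi_e=X_e$, as in GLX's Example 2. The only change in the proof is a diagonal entry $W_{ee}=C\bar X_e/d$, which adds cycles of length one in Lemma \ref{lem:cavity}(a) without changing its bound.} A network $Y$ is pairwise stable if
\begin{equation}\label{eq:model}
Y_{ij}=\ind\{Z_{ij}'\beta_0+\gamma_0\phi_{ij}(Y)\ge A_i+A_j+\varepsilon_{ij}\}\quad\text{for all }ij.
\end{equation}
We observe $(Y,Z)$, and the parameter is $\theta_0=(\beta_0',\gamma_0)'$. Write
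\[
\alpha_{ij}=Z_{ij}'\beta_0-A_i-A_j,\qquad \pi_e(y)=\alpha_e+\gamma_0\phi_e(y),\qquad p_e=\Lambda(\alpha_e),
\]
where $\Lambda$ is the logistic distribution function.

The game is not supermodular, and we do not assume that a stable network exists. A \emph{box} is a set $\mathcal B=\prod_e\mathcal B_e$ with $\emptyset\ne\mathcal B_e\subseteq\{0,1\}$. Its best replies form the box with sides
\[
\mathrm{BR}_e(\mathcal B)=\big\{\ind\{\varepsilon_e\le\pi_e(y)\}:y\in\mathcal B\big\}.
\]
The map $\mathrm{BR}$ is monotone under inclusion. Iterating it from the set of all networks eliminates dominated link choices and ends at a nonempty box $\cR=\mathrm{BR}(\cR)$. This box contains every box with $\mathcal B\subseteq\mathrm{BR}(\mathcal B)$, and hence every pairwise stable network.

\subsection{Assumptions}

For a tetrad $t=(i,j,h,k)$ of distinct agents and a dyadic array $x$, let $\Delta_tx=x_{ij}+x_{hk}-x_{ik}-x_{jh}$. We identify $t$ with $(j,i,k,h)$, $(h,k,i,j)$ and $(k,h,j,i)$. The constant $K\ge1$ below is arbitrary but fixed.

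\begin{assumption}[Logistic Shocks]\label{ass:shock}
Given $(Z,A)$, the $\varepsilon_e$ are i.i.d.\ with distribution function $\Lambda$.
\end{assumption}

\begin{assumption}[Sparse Design]\label{ass:design}
For an unknown sequence $\rho=\rho_n\to0$, we have $|A_i+\frac12\log\rho|\le K$, $|Z_e|\le K$ and $|\theta_0|\le K$. The smallest eigenvalue of $n^{-4}\sum_t\Delta_tZ\,\Delta_tZ'$ is at least $1/K$.
\end{assumption}

\begin{assumption}[Unrestricted Selection]\label{ass:select}
$Y\in\cR$ almost surely.
\end{assumption}

We condition on $(Z,A)$, so their dependence is unrestricted and the covariates may be discrete. The design, the parameter and the selection rule may all vary with $n$. Our limits are therefore uniform over them. Define
\[
d=n\rho,\qquad N=nd,\qquad s^2=1/n+\rho^2,\qquad I=Ns^2=d+d^3/n.
\]
Degrees are of order $d$, the number of links is of order $N$, and $X_e$ has root mean square of order $s$. The deterministic counterparts of $D_i$, $\kappa_{ij}$ and $X_{ij}$ are
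\[
\mu_i=\sum_lp_{il},\qquad \bar\kappa_{ij}=1/u(\mu_i,\mu_j,0),\qquad m_{ij}=\bar\kappa_{ij}\sum_lp_{il}p_{jl}.
\]

\begin{assumption}[Rank]\label{ass:rank}
For each $n$, either $d\le K\sqrt n$, or the eigenvalue bound in Assumption \ref{ass:design} also holds with $(Z_e',m_e/\rho)'$ in place of $Z_e$.
\end{assumption}

Assumption \ref{ass:rank} is not needed for consistency. Its second alternative says that $m$ is not a linear combination of covariates and additive individual effects. Variation in $A_i$ alone makes $m$ non-additive for the Jaccard index: when $\beta_0=0$, $m_{ij}$ is asymptotically proportional to $1/(e^{A_i}+e^{A_j})$.

\section{Identifying Restrictions}\label{sec:id}

\subsection{Tetrad-Based Restrictions}

Let $\delta_e(\theta)=Z_e'\beta+\gamma X_e$ and
\[
T_t=Y_{ij}Y_{hk}(1-Y_{ik})(1-Y_{jh})(1-Y_{ih})(1-Y_{jk}).
\]
The flipped tetrad is $t^\dagger=(i,k,h,j)$, so $\Delta_{t^\dagger}=-\Delta_t$. GLX's conditional logit maximizes
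\[
L(\theta)=\frac1N\sum_tT_t\log\Lambda(\Delta_t\delta(\theta)).
\]
The factor $1/N$ here and below cancels from all estimates and standard errors.

For $e=ij$, let $\sum_{t\succ e}$ run over the tetrads $t=(i,j,h,k)$, that is, over ordered pairs $(h,k)$. Put
\[
g_t(\theta)=T_t\Lambda(-\Delta_t\delta(\theta)),\qquad g_t=g_t(\theta_0),\qquad r_e=\frac1N\sum_{t\succ e}(g_t-g_{t^\dagger}).
\]
Then $\nabla L(\theta_0)=\sum_e(Z_e',X_e)'r_e$. For any array $x$, the probabilities $q_{ab}=\Lambda(x_{ab}-A_a-A_b)$ satisfy
\begin{equation}\label{eq:logit}
q_{ij}q_{hk}(1-q_{ik})(1-q_{jh})\Lambda(-\Delta_tx)=(1-q_{ij})(1-q_{hk})q_{ik}q_{jh}\Lambda(\Delta_tx).
\end{equation}
So $r_e$ would have mean zero if $X$ were exogenous.

\begin{remark}[The Tetrad Inequalities in Sparse Networks]
The probabilities $p_L$ and $1-p_U$ in GLX's Theorems 1 and 2 are $O(\rho^2)$ here. They vanish when the threshold $c$ is, respectively, below or above the range of $\Delta_t\delta(\theta)$. Every bounded set of parameters therefore lies in both of their identified sets for large $n$.
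\end{remark}

\subsection{Correcting for Triangles}

The following heuristic motivates the correction. Suppose that $i$ and $j$ have a common friend $l$. The link $ij$ raises the surpluses of $il$ and $jl$ by about $\gamma_0\kappa_{il}$ and $\gamma_0\kappa_{jl}$. Since links are rare, it multiplies the probability of these two links by about $1+\gamma_0(\kappa_{il}+\kappa_{jl})$. The tetrad logit attributes this feedback to the direct effect of $X_{ij}$. The feedback is observable up to the factor $\gamma_0$. Multiple equilibria require two nearly indifferent links, which is an event of higher order.

Let $\tau$ range over triples of agents, each identified with its three dyads. For any set $M$ of dyads, let $Y_M=\prod_{e\in M}Y_e$. Define
\begin{equation}\label{eq:B}
\hat\omega_e(\beta)=\frac1N\sum_{t\succ e}Y_{hk}\Lambda(-\Delta_tZ'\beta),\qquad
B(\beta)=\sum_\tau Y_\tau\sum_{e,f\in\tau,\ e\ne f}\hat\omega_e(\beta)\kappa_e\kappa_f,
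\end{equation}
where the inner sum has six terms. Write $B=B(\beta_0)$.

\begin{proposition}[Corrected Tetrad Restriction]\label{prop:moment}
Suppose Assumptions \ref{ass:shock}--\ref{ass:select} hold and $d\to\infty$. Then
\[
\sum_eZ_er_e=O_P(\sqrt N),\qquad \sum_eX_er_e=\gamma_0B+O_P(\sqrt I),
\]
and $B=B_n+o_P(d)$ for a deterministic sequence $B_n\asymp d$.
\end{proposition}

Since $\sqrt I=o(d)$, the correction is of larger order than the noise.

\section{Limit Theory under Unrestricted Selection}\label{sec:limit}

The corrected score can be expanded in independent variables that do not involve the equilibrium. Let $\iota$ be the last unit vector, and set $V_e=(Z_e',X_e/s)'$ and $v_e=(Z_e',m_e/s)'$. The score with respect to $\vartheta=(\beta',s\gamma)'$ is $\Psi=\sum_eV_er_e$. Let $Y_e^0=\ind\{\varepsilon_e\le\alpha_e\}$ and $\eta_e=Y^0_e-p_e$, and define
\begin{gather*}
\omega_e=\frac1N\sum_{t\succ e}p_{hk}\Lambda(-\Delta_tZ'\beta_0),\qquad
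\ell_e=\frac1N\sum_{t\succ e}p_{hk}\Lambda(-\Delta_tZ'\beta_0)\Delta_tv,\\
\omega_\tau=\sum_{e\in\tau}\omega_e\bar\kappa_e,\qquad
Q=\sum_e\ell_e\eta_e+\frac\iota s\sum_\tau\omega_\tau\prod_{e\in\tau}\eta_e,\qquad \Omega_n=\Var(Q)/N.
\end{gather*}

\begin{proposition}[Selection-Free Expansion]\label{prop:exp}
Suppose Assumptions \ref{ass:shock}--\ref{ass:select} hold and $d\to\infty$. Then $\Omega_n$ is bounded and
\[
\Psi-\iota\gamma_0B/s=Q+o_P(\sqrt N).
\]
If Assumption \ref{ass:rank} also holds, the eigenvalues of $\Omega_n$ are bounded away from zero, and $a_n'Q/(Na_n'\Omega_na_n)^{1/2}\Rightarrow\mathcal N(0,1)$ for any nonzero vectors $a_n$.
\end{proposition}

The two parts of $Q$ account for the two terms of $I$. Triangles supply information of order $d$ about $\gamma_0$. Systematic variation in overlap supplies information of order $d^3/n$.

\section{Point Identification}\label{sec:point}

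\subsection{Constructive Estimator}

\begin{enumerate}
\item[(i)] Maximize $L(\beta,0)$ to obtain $\check\beta$, and set $\hat B=B(\check\beta)$.
\item[(ii)] Maximize the concave function $L(\theta)-\frac12\hat B\gamma^2$ to obtain $\hat\theta$.
\item[(iii)] Compute $\hat\Sigma=\hat H^{-1}\hat\Omega\hat H^{-1}$, where $\hat H=-\nabla^2L(\hat\theta)+\hat B\iota\iota'$ and
\begin{gather*}
\hat\Omega=\sum_eY_e\hat\psi_e\hat\psi_e'+\iota\iota'\sum_\tau Y_\tau\sum_{e,f\in\tau,\ e\ne f}\hat\omega_e(\hat\beta)\kappa_e\,\hat\omega_f(\hat\beta)\kappa_f,\\
\hat\psi_e=\frac1N\sum_{t\succ e}g_t(\hat\theta)\,(\Delta_tZ',\Delta_tX)'.
\end{gather*}
\end{enumerate}
There is no tuning parameter. Neither the fixed effects nor an equilibrium is computed.

\subsection{Point Identification Result}

\begin{theorem}[Point Identification and Inference]\label{thm:main}
Suppose Assumptions \ref{ass:shock}--\ref{ass:select} hold and $d\to\infty$.
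\begin{enumerate}
\item[(i)] $\hat\theta-\theta_0=O_P(d^{-1/2}+\rho^{1/2})=o_P(1)$.
\item[(ii)] If Assumption \ref{ass:rank} also holds, then
\[
\hat\beta-\beta_0=O_P\big((nd)^{-1/2}\big),\qquad \hat\gamma-\gamma_0=O_P\big((d+d^3/n)^{-1/2}\big),
\]
and $a_n'(\hat\theta-\theta_0)/(a_n'\hat\Sigma a_n)^{1/2}\Rightarrow\mathcal N(0,1)$ for any nonzero vectors $a_n$.
\end{enumerate}
\end{theorem}

Part (i) is uniform over fixed effects and selection rules. Hence any two parameter values in the model that generate the same law of $Y$ given $Z$ are within $O(d^{-1/2}+\rho^{1/2})$ of each other. The identified set shrinks to a point as the network grows.

\begin{theorem}[The Unpenalized Tetrad Logit]\label{thm:bias}
Suppose Assumptions \ref{ass:shock}--\ref{ass:rank} hold and $d\to\infty$. The maximizer $\tilde\theta$ of $L$ satisfies
\[
\tilde\gamma-\gamma_0=\gamma_0\lambda_n(1+o_P(1))+O_P(I^{-1/2})
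\]
for a deterministic sequence $\lambda_n\asymp1/(1+d^2/n)$. If $\beta_0=0$ and all $A_i$ are equal, then $\lambda_n\to2$, so $\tilde\gamma=3\gamma_0+o_P(1)$.
\end{theorem}

In the homogeneous case Assumption \ref{ass:rank} amounts to $d\le K\sqrt n$. In all cases $\lambda_n\sqrt I\to\infty$. Theorem \ref{thm:bias} does not contradict GLX's Theorem 4. It shows what their feasible estimator does when the isolation conditions are not imposed.

\subsection{Optimality}

\begin{theorem}[Lower Bounds]\label{thm:lower}
Fix $(Z,A)$ as in Assumption \ref{ass:design} and a vector $\beta_0$ with $|\beta_0|\le K/2$. Let $P_\theta$ be the law of $Y$ under Assumption \ref{ass:shock} and any selection rule satisfying Assumption \ref{ass:select}. Write $\mathrm{TV}$ for total variation distance.
\begin{enumerate}
\item[(i)] If $d$ is bounded, then $\mathrm{TV}(P_{(\beta_0,\gamma)},P_{(\beta_0,\gamma')})\le1-c$ for some $c>0$ and all $|\gamma|,|\gamma'|\le K$.
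\item[(ii)] If $d\to\infty$, then for $0<h\le1$ and any unit vector $a$,
\[
\mathrm{TV}(P_{(\beta_0,0)},P_{(\beta_0,h/\sqrt I)})+\mathrm{TV}(P_{(\beta_0,0)},P_{(\beta_0+ha/\sqrt N,0)})\le Ch+o(1).
\]
\end{enumerate}
\end{theorem}

By (i), no estimator is consistent at two different values of $\gamma$ when $d$ is bounded. By (ii) and the usual two-point argument, the rates in Theorem \ref{thm:main}(ii) are minimax. Both conclusions hold when the fixed effects and the selection rule are known.

\section{Conclusion}\label{sec:con}

For degree-normalized measures of transitivity, a diverging degree replaces isolation, local uniqueness and restrictions on selection. One penalty restores standard inference for the tetrad logit in every sparse regime where consistent estimation is possible. We have not determined the efficient asymptotic variance, or the optimal rate when Assumption \ref{ass:rank} fails.

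\appendix
\section{Proofs}

Constants $c,C>0$ may change from line to line. We take $n$ large and, except in Theorem \ref{thm:lower}(i), $d\to\infty$. We write $e\sim f$ when distinct dyads share an agent, and $e\circ f$ for the third side of their triangle. For a function $F$ of the network, $\partial_fF$ is its value with $y_f=1$ minus its value with $y_f=0$.

\subsection{Preliminaries}

\paragraph{Potential links.} Let
\[
\bar Y_e=\ind\{\varepsilon_e\le\max_f\alpha_f+2K\},\qquad \underline Y_e=\ind\{\varepsilon_e\le\min_f\alpha_f-K\}.
\]
These are Erd\H{o}s--R\'enyi graphs with densities of order $\rho$. Both $Y^0$ and every $y\in\cR$ lie between them. A link of $\bar Y$ is \emph{potential}, and it is \emph{active} if it lies in a triangle of $\bar Y$. Given $\bar Y$, the shocks of potential links are independent with densities at most $1$.

Let $\bar D_i$ and $\bCF_e$ be computed in $\bar Y$, let $\bar X_e=\bCF_e/d$, and let $\triangle$ be the number of triangles of $\bar Y$. Suppose that a bounded set $M$ of dyads contains no two-step path between the endpoints of $e$. Given $\bar Y_M=1$, the count $\bCF_e$ is a sum of independent indicators with mean $O(n\rho^2)$. Hence
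\begin{equation}\label{eq:X}
\E[\bar X_e\mid\bar Y_M=1]\le C\rho,\qquad \E[\bar X_e^2\mid\bar Y_M=1]\le Cs^2.
\end{equation}

\paragraph{Clipping.} Choose $c_1,C_1$ so that expected degrees are at least $2c_1d$ in $\underline Y$ and at most $C_1d/4$ in $\bar Y$. In the arguments of $u$, clip degrees to $[c_1d,C_1d]$ and $\CF_e$ to $[0,c_1d]$. Then cap $\kappa_e$ at $1/\CF_e$. The clipped statistics satisfy
\[
X_e\le1,\qquad \kappa_e\le C/d,\qquad |\partial_f\kappa_e|\le C/d^2,\qquad |\partial_fX_e|\le C/d
\]
at every network. For $y\le\bar Y$ and $f\ne e$, each of $|\partial_fX_e|$, $|\partial_f\phi_e|$ and $|\partial_f\pi_e|$ is at most
\begin{equation}\label{eq:W}
W_{ef}=\frac Cd(\bar Y_{e\circ f}+\bar X_e)\ind\{e\sim f\}.
\end{equation}

Call $e$ \emph{irregular} if $\bCF_e\ge1$ and clipping changes $\kappa_e$ at some network between $\underline Y$ and $\bar Y$, with or without $e$ deleted. For $M$ as in \eqref{eq:X}, a union bound over a common friend and Chernoff's inequality bound the conditional probability of this event by $Cn\rho^2e^{-cd}$.

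The expected number of irregular potential links is thus $O(d^3e^{-cd})=o(1)$. With probability tending to one, clipping changes neither $\cR$ nor any $\kappa_e$ on a potential triangle. Also
\[
J=\frac1N\sum_t\bar Y_{ij}\bar Y_{hk}\ind\{\text{a dyad in $t$ is irregular}\}=O_P(d^3e^{-cd})=o_P(1).
\]
In the coordinates $\vartheta$, and for bounded $\gamma$, clipping changes $\nabla L$ by $O(J/s)=o_P(\sqrt N)$ and $\nabla^2L$ by $O(J/s^2)=o_P(N)$. The squared changes in the $Y_e\hat\psi_e$ sum to $O_P(J/s^2)=o_P(N)$. \emph{We may therefore use the clipped statistics from now on.}

\paragraph{The good event.} Let $\cG$ be the event that every agent in a potential triangle has $\bar D_i\le C_1d$ and every potential link has $\bar X_e\le C\rho+d^{-1/2}$. A union bound over triangles and Chernoff's inequality give
\[
\Prob(\cG^c\mid\bar Y_M=1)\le Cd^3e^{-c\sqrt d}
\]
for bounded $M$. The constants can be chosen so that this remains true when the density of $\bar Y$ is doubled.

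When used as a matrix, $W$ is restricted to potential links. Rows of inactive links vanish. On $\cG$, its entries are at most $C/d$, row $e$ sums to at most $C\bar X_e$, and all row and column sums are at most some deterministic $\zeta\to0$. In particular its operator norm is at most $\zeta$.

\paragraph{Conditional orders.} Write $\xi=O_*(a)$ if, for each integer $q$ and each bound on $|M|$,
\[
\E[|\xi|^q\mid\bar Y_M=1]\le Ca^q
\]
uniformly in $M$ and in any indices of $\xi$. Write $\xi=o_*(a)$ if $C$ can be replaced by $o(1)$. These orders multiply, by H\"older's inequality. Adding one link or triangle at a time in a moment expansion gives
\[
\bar D_i=O_*(d),\qquad |\bar Y|=O_*(N),\qquad \triangle=O_*(d^3),\qquad \bar X_e=o_*(1).
\]
Also $\ind_{\cG^c}=o_*(d^{-q})$ for every $q$.

We repeatedly use the following \emph{product rule}. Let $P=\sum_bc_b\bar Y_{M_b}$ with $c_b\ge0$ and $|M_b|$ bounded, and let $\xi_b=O_*(a)$. Expanding the $q$th power and conditioning on its monomials gives
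\[
\Big\|\sum_bc_b\bar Y_{M_b}\xi_b\Big\|_q\le Ca\|P\|_q .
\]
The same holds given $\bar Y_M=1$, and $C=o(1)$ if $\xi_b=o_*(a)$.

\paragraph{Subgraph counts.} Fix a graph $\Gamma$, some of whose vertices may be rooted at given agents. Write $\langle\Gamma\rangle=n^{\mathsf v}\rho^{\mathsf e}$, where $\mathsf v$ counts unrooted vertices and $\mathsf e$ counts edges. Count the copies of $\Gamma$ in $Y^0$ with bounded deterministic weights. Grouping pairs of copies by their overlap, as in \citet[Lemma 3.5]{JLR}, gives
\begin{equation}\label{eq:count}
\Var(\text{count})\le C\langle\Gamma\rangle^2/\min\nolimits_{\Gamma'}\langle\Gamma'\rangle,
\end{equation}
where $\Gamma'$ ranges over subgraphs with at least one edge. The minimum is at least $d$ if each component is a tree with at most one root, or is unrooted with one cycle.

\paragraph{Replacements.} If $y\in\cR$ and $y_e\ne Y_e^0$, then $e$ is potential and $|\varepsilon_e-\alpha_e|\le C\bar X_e$. The indicator of this last event is $o_*(1)$. By \eqref{eq:count}, it follows that $D_i(y)=\mu_i+o_*(d)$. Thus, uniformly over $y\in\cR$,
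\begin{equation}\label{eq:rep}
\begin{gathered}
y_e=Y^0_e+\bar Y_e\,o_*(1),\qquad \kappa_e=\bar\kappa_e+o_*(1/d),\\
\Lambda(\pm\Delta_t\delta(\theta))=\Lambda(\pm\Delta_tZ'\beta_0)+o_*(1).
\end{gathered}
\end{equation}
The last statement also holds for $\Lambda'$. It is uniform over any \emph{local set} $\{|\beta-\beta_0|\le\epsilon_n,\ |\gamma|\le C\}$ with $\epsilon_n\to0$. Switching one given link of $y$ affects \eqref{eq:rep} only through that entry of $y$.

\subsection{Cavity Bounds}

A \emph{pinning} $\sigma$ of a set $S$ of dyads assigns a nonempty $\sigma_e\subseteq\{0,1\}$ to each $e\in S$. Define $\cR^\sigma$ like $\cR$, with $\mathrm{BR}_e$ replaced by the constant $\sigma_e$ on $S$. It does not depend on $\varepsilon_S$. For $e\notin S$, let $\sigma+e$ also pin $e$ to $\{0,1\}$. Two identities hold:
\begin{itemize}
\item[(P1)] Pinning $e$ to $\cR^\sigma_e$ leaves $\cR^\sigma$ unchanged.
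\item[(P2)] $\cR^\sigma_e=\mathrm{BR}_e(\cR^{\sigma+e})$.
\end{itemize}
For (P1), the new box $\cR'$ contains $\cR^\sigma$ by maximality. Then $\cR'_e=\mathrm{BR}_e(\cR^\sigma)\subseteq\mathrm{BR}_e(\cR')$, so maximality gives the reverse inclusion. For (P2), monotonicity gives ``$\subseteq$'', which suffices if the right side is a singleton. Otherwise $\cR^{\sigma+e}$ is contained in its best replies under $\sigma$, so it equals $\cR^\sigma$.

Let $\cC(S)$ be the set of $e\notin S$ for which $\cR_e^\sigma$ is not the same for all pinnings $\sigma$ of $S$. When the pinned links are potential, $\cC(S)$ contains only active links. It is empty unless an active link outside $S$ shares an agent with $S$.

\begin{lemma}\label{lem:cavity}
Condition on $\bar Y\in\cG$, and let all pinned links be potential.
\begin{enumerate}
\item[(a)] If $\sigma$ is empty or pins only to singletons, then
$\Prob(|\cR_e^\sigma|=2)\le\frac Cd\sum_{k\ge0}(W^k\bar X)_e$.
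\item[(b)] $\E|\cC(S)|\le4\cdot3^{|S|}\sum_{f\in S}\sum_{g\notin S}W_{gf}$.
\item[(c)] For every $e$, $\sum_f\E\big[|\cC(\{f\})|\,\ind\{e\in\cC(\{f\})\}\big]\le C\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By (P2), $|\cR^\sigma_e|=2$ requires $\varepsilon_e$ to lie between the minimum and maximum of $\pi_e$ over $\cR^{\sigma+e}$. This interval is independent of $\varepsilon_e$. For any pinning and any unpinned $e$, therefore,
\[
\Prob(|\cR_e^\sigma|=2)\le\sum_fW_{ef}\Prob(|\cR_f^{\sigma+e}|=2).
\]
Iterate until the walk first returns to a link that it has visited. Each such walk is a path from $e$ to some $g$, followed by a cycle at $g$. The cycles at $g$ have total weight at most
\[
\sum_{k\ge2}(W^k)_{gg}\le\frac Cd\sum_{k\ge1}\sum_f(W^k)_{gf}\le C\bar X_g/d.
\]

(b) Let $\sigma,\sigma'$ be pinnings of the same set, and let $e$ be unpinned. By (P2), $\cR_e^\sigma\ne\cR_e^{\sigma'}$ requires $\varepsilon_e$ to lie between the minima of $\pi_e$ over $\cR^{\sigma+e}$ and $\cR^{\sigma'+e}$, or between the two maxima. Each gap is at most the sum of $W_{eg}$ over the sides $g$ on which these boxes differ. For any $\xi\ge0$ that does not depend on $\varepsilon_e$, we get
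\begin{equation}\label{eq:rec}
\E[\xi\,\ind\{\cR_e^\sigma\ne\cR_e^{\sigma'}\}]\le2\sum_gW_{eg}\E[\xi\,\ind\{\cR_g^{\sigma+e}\ne\cR_g^{\sigma'+e}\}].
\end{equation}
Take $\xi=1$ and iterate until the walk reaches $S$. Returns to visited links contribute zero. Sum over the starting link, using the column sums, and then over the $3^{|S|}$ pinnings compared with a fixed one. This proves (b).

(c) The number $\nu(S)=|S|+|\cC(S)|$ does not depend on $\varepsilon_S$, and by (P1) it increases with $S$. Start with $S=\{f\}$ and iterate \eqref{eq:rec}, at each step enlarging $\xi$ from $\nu(S)$ to $\nu(S\cup\{e\})$. A walk that reaches $f$ in $k$ steps ends with $|S|=k+1$. By (b), then $\E\nu(S)\le2(k+1)3^{k+1}$. The term for $f$ is thus at most $C\sum_{k\ge1}(k+1)((6W)^k)_{ef}$. Summing over $f$ with the row sums proves (c).
\end{proof}

\subsection{Statistics of an Arbitrary Equilibrium}

Let $Y_e^*=\min\cR_e$. Call $F$ \emph{admissible} if $|\partial_fF(y)|\le w_f$ for all potential $f$ and all $y\le\bar Y$, where $w_f$ is a polynomial in $\bar Y$ of bounded degree, has nonnegative coefficients, and satisfies $\E[w_f^2\mid\bar Y_f=1]\le C$.

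\begin{lemma}\label{lem:transfer}
If $F$ is admissible, then $F(Y)=\E F(Y^*)+O_P(\sqrt N)$. Suppose also that $F_0$ is admissible and that, uniformly in $f$,
\[
\E\big[(\partial_fF(Y^*)-\partial_fF_0(Y^0))^2\mid\bar Y_f=1\big]\to0.
\]
Then $F(Y)-\E F(Y^*)=F_0(Y^0)-\E F_0(Y^0)+o_P(\sqrt N)$.
\end{lemma}

\begin{proof}
\emph{Step 1: Selection.} We have $|F(Y)-F(Y^*)|\le\sum_ew_e\ind\{|\cR_e|=2\}$. Take Euclidean norms over potential links, so that $\E\|w\|^2\le CN$ and $\E\|\bar X\|^2\le CI$. By Lemma \ref{lem:cavity}(a), the expectation of the sum on $\cG$ is at most
\[
\frac Cd\E\|w\|\|\bar X\|\le C\sqrt{NI}/d=o(\sqrt N).
\]
On $\cG^c$ the sum is at most $\|w\|\sqrt{3\triangle}$, which also contributes $o(\sqrt N)$.

\emph{Step 2: Fluctuations.} The Efron--Stein inequality \citep{ES,steele} states that a function $G$ of independent variables satisfies $\Var G\le\frac12\sum_f\E(G-G^{(f)})^2$, where $G^{(f)}$ resamples the $f$th variable. For $G=F(Y^*)$ or $G=F(Y^*)-F_0(Y^0)$, nothing changes unless $f$ is potential in one of the two samples. By symmetry,
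\[
\Var G\le\sum_f\E[\bar Y_f(G-G^{(f)})^2].
\]
When $\bar Y_f=1$, (P1) shows that resampling changes $Y^*$ only on $f$ and $\cC(\{f\})$. The second set changes $F$ by at most $\sum_{e\in\cC(\{f\})}w_e$. By Cauchy--Schwarz and Lemma \ref{lem:cavity}(c), the squares of these sums have total expectation $O(\zeta N)$ on $\cG$. On $\cG^c$, use $|\cC(\{f\})|\le3\triangle$ and the fact that only $O_*(d^4)$ potential links touch a potential triangle. The total is then at most $\E[O_*(d^7)\ind_{\cG^c}\|w\|^2]=o(N)$, by the product rule.

The direct change in $F$ is at most $w_f$, which proves the first claim. For the second, the direct changes in $F$ and $F_0$ differ by at most
\[
|\partial_fF(Y^*)-\partial_fF_0(Y^0)|+|\partial_fF_0(Y^0)|\,o_*(1).
\]
Here we used that $Y_f^*\ne Y_f^0$ requires $|\varepsilon_f-\alpha_f|\le C\bar X_f$, in either sample. Hence $\Var(F(Y^*)-F_0(Y^0))=o(N)$.
\end{proof}

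\subsection{The Mean of the Score}

\begin{lemma}\label{lem:mean}
Evaluated at $Y^*$,
\[
\E\sum_eZ_er_e=O(d),\qquad \E\Big[\sum_eX_er_e-\gamma_0B\Big]=O(1+d\rho).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: Freezing the outside.} Let $U$ be a set of four or five agents and $S$ the set of its dyads. Let $\sigma$ pin $S$ to $\{0\}$, and put $y^\circ=\min\cR^\sigma$. For $e\in S$, set $\chi_e=\CF_e(y^\circ)$ and $\kappa_e^\circ=\kappa_e(y^\circ)$. Compute $W$ with $S$ added to $\bar Y$, and define
\[
R=\frac{|\cC(S)|}d+\sum_{e\in S}\sum_{g\notin S}W_{eg}\ind\{|\cR_g^\sigma|=2\}+\frac1{d^2}\sum_{e\in S}\chi_e.
\]
None of these variables depends on $\varepsilon_S$. By (P1), $\cR$ is a pinned box. Outside $S$, therefore, $Y^*$ differs from $y^\circ$ only on $\cC(S)$. Any other $y\in\cR$ can differ in addition only where $|\cR^\sigma_g|=2$.

Let $\chi^U_e(y)$ count common friends within $U$. For $e\in S$ and $y\in\cR$, we obtain
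\begin{equation}\label{eq:freeze}
\begin{gathered}
X_e(y),\ \phi_e(y)=(\chi_e+\chi^U_e(y))\kappa_e^\circ+O(R+\chi^U_e(y)/d^2),\\
\kappa_e(Y^*)=\kappa_e(Y^*_S,y^\circ_{-S})+O(R/d).
\end{gathered}
\end{equation}

We claim that $\E R\le C/n$. We may condition on $\bar Y_S=1$. The last term of $R$ has mean $O(n\rho^2/d^2)=O(1/n)$. On $\cG$, Lemma \ref{lem:cavity}(a,b) bounds the conditional mean of the first two by
\[
\frac Cd\sum_{e\in S}\sum_{g\notin S}\bar Y_g\ind\{\bCF_g\ge1\}(W_{eg}+W_{ge}).
\]
There are $O(n)$ dyads $g\sim e$, each potential with probability $O(\rho)$. Given that $g$ is potential, $\bar Y_{e\circ g}$ and $\bar X_g$ have mean $O(\rho)$. So does $\bar X_e\ind\{\bCF_g\ge1\}$, since it is at most $3\bar X_g$ plus the part of $\bar X_e$ due to agents outside $U$. The display thus has mean $O(n\rho^2/d^2)=O(1/n)$.

On $\cG^c$, the first two terms of $R$ are $O_*(d^3)$. They vanish unless $\sum_g\bar Y_g\bCF_g\ge1$, where $g\notin S$ touches $U$. This sum has mean $O(d^3/n)$. The product rule bounds their contribution by $o(1/n)$, proving the claim.

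\emph{Step 2: The local game.} Put
\[
x_e=\alpha_e+\gamma_0\chi_e\kappa_e^\circ,\qquad x_e'=x_e+\gamma_0\kappa^\circ_e,\qquad q_e=\Lambda(x_e),\qquad q_e'=\Lambda(x_e').
\]
Let $M,M'\subseteq S$ be disjoint, and let $M$ contain at most one triangle $\tau$. Set $\tau=\emptyset$ if it contains none. We claim that
\begin{multline}\label{eq:local}
\Prob(Y^*=1\text{ on }M,\ Y^*=0\text{ on }M'\mid\varepsilon_{-S})\\
=\prod_{e\in\tau}q_e'\prod_{e\in M\setminus\tau}q_e\prod_{e\in M'}(1-q_e)+O\big(\rho^{|M|}[R+1/n+\ind\{\tau\ne\emptyset\}/d^2]\big).
\end{multline}
The product is the probability of the same pattern when links in $\tau$ use the thresholds $x'_e$ and the others use $x_e$. Both events require $\bar Y_M=1$. Condition on this, and assume $R\le1$ without loss.

Call a potential $e\in S$ \emph{marginal} if $|\varepsilon_e-x_e|\le C(R+1/d)$. By \eqref{eq:freeze}, any other link of $S$ has a singleton $\cR_e$, which agrees with both thresholds. Exclude three events:
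\begin{itemize}
\item Some link is marginal and some dyad of $S\setminus M$ is potential. This has probability $O(\rho(R+1/d))$.
\item Two links of $\tau$ are marginal. This has probability $O(R+d^{-2})$.
\item Some $e\in M\setminus\tau$ has $|\varepsilon_e-x_e|\le CR$, or some $e\in\tau$ has $|\varepsilon_e-x'_e|\le C(R+d^{-2})$.
\end{itemize}
Their probabilities fit in the error term, since $\rho/d=1/n$.

Outside these events, the two patterns agree if no link is marginal. Otherwise the potential links in $S$ are exactly $M$. Links in $M\setminus\tau$ then have $\chi^U_e=0$ and follow $x_e$. At least two links of $\tau$ are not marginal. If one of them is absent, both patterns fail. If both are present, the third has $\chi^U_e=1$ throughout $\cR$ and follows $x_e'$. This proves \eqref{eq:local}.

\emph{Step 3: The score for $\beta$.} Let $U$ consist of the agents in $t$. On either pattern $T_t=1$ or $T_{t^\dagger}=1$, \eqref{eq:freeze} gives $\Delta_t\delta(\theta_0)=\Delta_tx+O(R)$. By \eqref{eq:local} and \eqref{eq:logit}, $\E(g_t-g_{t^\dagger})=O(\rho^2/n)$. Summing gives $O(n^3\rho^2/N)=O(d)$.

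\emph{Step 4: The score for $\gamma$.} On either pattern, $i$ and $j$ have no common friend in $t$. Hence
\[
\sum_eX_er_e=\frac1N\sum_{ij}\sum_{t\succ ij}\sum_{l\notin t}\kappa_{ij}Y^*_{il}Y^*_{jl}(g_t-g_{t^\dagger}).
\]
Take $U=\{i,j,h,k,l\}$ and consider the two patterns with $il$ and $jl$ present. In both, $i$ and $j$ each have two neighbors and one common friend in $U$. So $\kappa_{ij}(Y^*)=\kappa^*+O(R/d)$, with the \emph{same} $\kappa^*=O(1/d)$, a function of $\varepsilon_{-S}$. In both patterns we also have
\[
\Delta_t\delta(\theta_0)=\Delta_tx+\gamma_0\kappa_{ij}^\circ+O\big(R+d^{-2}+(\bar Y_{lh}+\bar Y_{lk})/d\big).
\]
The last term has mean $O(1/n)$ given that the four required links are potential.

The first pattern contains the triangle $ijl$ and the second contains none. Apply \eqref{eq:local} to each. In the first, use $\kappa_e=\kappa_e^\circ+O(d^{-2}+R/d)$ and
\[
q_e'(1-\gamma_0\kappa_e^\circ)=q_e\big(1+O(d^{-2}+1/n)\big),\qquad e=il,\ jl.
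\]
In the second, use $1-q_{ij}=1-q'_{ij}+O(1/n)$. The leading terms then cancel by \eqref{eq:logit}, with $q'_{ij}$ in place of $q_{ij}$. Thus
\[
\E\big[\kappa_{ij}Y^*_{il}Y^*_{jl}\{g_t(1-\gamma_0\kappa_{il}-\gamma_0\kappa_{jl})-g_{t^\dagger}\}\big]=O\big(\rho^4d^{-1}(d^{-2}+1/n)\big).
\]
There are $O(n^5)$ terms, so the total error after dividing by $N$ is $O(1+d\rho)$.

It remains to compare $N^{-1}\sum g_tY^*_{il}Y^*_{jl}\kappa_{ij}(\kappa_{il}+\kappa_{jl})$ with $B$. The dominating sum in $\bar Y$ has mean $O(d)$. Dropping the four factors $1-Y_e^*$ from $T_t$ costs $O(d\rho)$. Dropping $X$ from the logistic weight costs $O(d(\rho+1/d))$. Adding $l\in\{h,k\}$ costs $O(\rho)$. The resulting sum is $B$.
\end{proof}

\subsection{Derivatives of the Score}

Regard $Q$ as a polynomial evaluated at $Y^0$, and put $X_e^0=\bar\kappa_e\CF_e(Y^0)$.

\begin{lemma}\label{lem:deriv}
The function $dB/s$ and the components of $\Psi$ and $Q$ are admissible. Uniformly in $f$, $\partial_f\Psi(Y^*)-\partial_fQ(Y^0)\to0$ in $L^2$ given $\bar Y_f=1$.
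\end{lemma}

\begin{proof}
Fix $f=ij$ and condition on $\bar Y_f=1$. Write $\approx$ for equality up to $o(1)$ in $L^2$. By Cauchy--Schwarz, the product rule and \eqref{eq:X},
\begin{equation}\label{eq:P}
P_f:=\sum_{e\sim f}W_{ef}(\bar Y_e+\rho)\quad\text{satisfies}\quad\E P_f^2\le Cs^2.
\end{equation}
Indeed, $P_f/C$ is at most $2\bar X_f+\rho(\bar D_i+\bar D_j)/d+d^{-1}\sum_{e\sim f}\bar X_e(\bar Y_e+\rho)$, and $d^{-1}\sum_{e\sim f}(\bar Y_e+\rho)=O_*(1)$.

The link $f$ enters $B$ through $Y_\tau$, through the $\kappa_e$, and through the $\hat\omega_e$. These give
\[
d|\partial_fB|\le CP_f|\bar Y|/N+C\triangle/(Nd),
\]
where the last term is $O_*(\rho)$. So $dB/s$ is admissible. Also,
\[
\partial_fQ=\ell_f+\frac\iota s\sum_k\omega_{ijk}\,\eta_{ik}\eta_{jk},
\]
where $\omega_{ijk}=O(1/d)$ is $\omega_\tau$ for the triple $ijk$. So $Q$ is admissible by \eqref{eq:X}.

For $\Psi=N^{-1}\sum_tg_t\Delta_tV$, let $\bar V_t=1+s^{-1}\sum_e\bar X_e^t$. Here $e$ runs over the six dyads of $t$, and $\bar X^t_e$ counts only common friends outside $t$. This variable is independent of those six dyads, $\E\bar V_t^2\le C$, and $T_t|\Delta_tV|\le C\bar V_t$. Three kinds of tetrad contribute to $\partial_f\Psi$.

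\emph{Case 1: $t\succ f$.} The contribution is $\psi_f=N^{-1}\sum_{t\succ f}g_t\Delta_tV$, evaluated with $y_f=1$. It is bounded by $CN^{-1}\sum_{t\succ f}\bar Y_{hk}\bar V_t$. The square of this bound is at most
\[
C\frac{|\bar Y|}N\cdot\frac1N\sum_{t\succ f}\bar Y_{hk}\bar V_t^2,
\]
which has bounded mean. The same inequality shows that dropping the four factors $1-y_e$ costs $O(\sqrt\rho)$ in $L^2$. By the product rule, the replacements \eqref{eq:rep} cost $o(1)$.

After these changes, the term in $X_f$ is $\approx\omega_fX_f^0/s$. The other terms are normalized counts of links, of triangles, and of three-step paths rooted at $i$ or $j$. Their scales are $1$ or $\rho/s\le1$, so \eqref{eq:count} lets us replace them by their means. Thus
\begin{equation}\label{eq:psi}
\psi_f\approx\ell_f+\iota\,\omega_f(X_f^0-m_f)/s.
\end{equation}
This argument is uniform over $y\in\cR$ and over $\theta$ in a local set.

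\emph{Case 2: $t$ contains $i$ and $j$ in another position.} Then $T_t=0$ when $y_f=1$. The contribution is bounded by $CN^{-1}\sum_{h,k}\bar Y_{ik}\bar Y_{jh}\bar V_t$. Since $\bar D_i\bar D_j/N=O_*(\rho)$, the same argument bounds its second moment by $C\rho^2$.

\emph{Case 3: $t$ contains exactly one of $i,j$.} Only the $X_e$ with $e\sim f$ change. For $e=ab$,
\[
\frac1N\sum_{t\succ e}(T_t+T_{t^\dagger})\le C(\bar Y_e|\bar Y|+\bar D_a\bar D_b)/N=(\bar Y_e+\rho)O_*(1).
\]
With \eqref{eq:P}, this gives a polynomial bound with bounded second moment. So $\Psi$ is admissible.

The change in the logistic weight contributes at most $Cs^{-1}|\partial_f\Delta_tX|(s+|\Delta_tX|)$ per tetrad. The last factor is $o_*(1)$, so these terms are $\approx0$ in total. What remains is $\iota s^{-1}\sum_{e\sim f}r_e\,\partial_fX_e$, with $r_e$ restricted to tetrads of this kind.

We next approximate both factors. Put $\varpi_t=p_{ij}p_{hk}\Lambda(-\Delta_tZ'\beta_0)$ for a generic tetrad $t=(i,j,h,k)$. Identity \eqref{eq:logit} gives
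\begin{equation}\label{eq:sym}
\varpi_{t^\dagger}=\varpi_t(1+O(\rho)).
\end{equation}
Apply \eqref{eq:rep} and \eqref{eq:count} to the two halves of $r_e$. Tetrads with an extra potential link, and the omitted tetrads, have relative weight $o_*(1)$. Using \eqref{eq:sym} in the second half, we obtain
\[
r_e=\omega_e\eta_e+(\bar Y_e+\rho)o_*(1).
\]
Next, for $e=ik$,
\[
\partial_fX_{ik}=y_{jk}\,\kappa_{ik}|_{y_f=1}+\CF_{ik}|_{y_f=0}\,\partial_f\kappa_{ik}.
\]
Let $\dot\kappa_{ik}=O(d^{-2})$ be the derivative of $1/u$ in its first argument at $(\mu_i,\mu_k,0)$. If $y_{jk}=0$, then $\partial_f\kappa_{ik}=\dot\kappa_{ik}+o_*(d^{-2})$. If $y_{jk}=1$, the second summand is $o_*(1/d)$. Therefore
\[
\partial_fX_{ik}=\bar\kappa_{ik}Y^0_{jk}+\dot\kappa_{ik}\sum_{l\ne j}Y^0_{il}Y^0_{kl},
\]
up to the monomials of $W_{ef}$, each multiplied by $o_*(1)$. By \eqref{eq:P} and the product rule, all these errors contribute $\approx0$.

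The sum $s^{-1}\sum_k\omega_{ik}\dot\kappa_{ik}\eta_{ik}\sum_{l\ne j}Y^0_{il}Y^0_{kl}$ has second moment $O(1/d)$. Its diagonal terms are bounded using \eqref{eq:X}. For $k\ne k'$, only $(l,l')=(k',k)$ has nonzero expectation, and these terms total $O(n^2\rho^3/(s^2d^4))=O(1/d)$. Case 3 is thus
\[
\approx\frac\iota s\sum_k\big(\omega_{ik}\bar\kappa_{ik}\eta_{ik}Y^0_{jk}+\omega_{jk}\bar\kappa_{jk}\eta_{jk}Y^0_{ik}\big).
\]

Finally, substitute $Y^0=p+\eta$ here and in \eqref{eq:psi}. The terms linear in $\eta$ have variance $O(n\rho^3/(s^2d^2))=O(\rho)$. The other terms add up to $\partial_fQ$.
\end{proof}

\subsection{Proof of Propositions \ref{prop:moment} and \ref{prop:exp}}

\begin{proof}
\emph{Step 1: Expansion.} Lemmas \ref{lem:transfer} and \ref{lem:deriv} give
\[
\Psi(Y)=\E\Psi(Y^*)+Q+o_P(\sqrt N),\qquad B(Y)=\E B(Y^*)+O_P(\sqrt I/d).
\]
Since $d=o(\sqrt N)$ and $1+d\rho=o(\sqrt I)$, Lemma \ref{lem:mean} yields the expansion in Proposition \ref{prop:exp}. With $p_\tau=\prod_{e\in\tau}p_e$, orthogonality gives
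\begin{equation}\label{eq:Omega}
\Omega_n=\frac1N\sum_ep_e\ell_e\ell_e'+\frac{\iota\iota'}I\sum_\tau p_\tau\omega_\tau^2+o(1).
\end{equation}
The coefficient of $\iota\iota'$ is of order $d/I\le1$, so $\Omega_n$ is bounded. By \eqref{eq:rep} and \eqref{eq:count}, $B=B_n+o_P(d)$ with
\[
B_n=\sum_\tau p_\tau\sum_{e,f\in\tau,\ e\ne f}\omega_e\bar\kappa_e\bar\kappa_f\asymp d.
\]
Proposition \ref{prop:moment} follows.

\emph{Step 2: Nondegeneracy.} For a unit vector $a$, let $G(a)=n^{-4}\sum_t(a'\Delta_tv)^2$. Under Assumptions \ref{ass:design} and \ref{ass:rank},
\begin{equation}\label{eq:rank}
G(a)+(a'\iota)^2d/I\ge c.
\end{equation}
Indeed, if $d\le K\sqrt n$, then $d/I\ge c$ and the rank condition on $Z$ suffices. Otherwise $\rho/s\ge c$, and the second alternative of Assumption \ref{ass:rank} applies. Pairing $t$ with $t^\dagger$ and using \eqref{eq:sym} gives
\[
\frac1N\sum_ep_e(a'v_e)(a'\ell_e)=\frac1{2N^2}\sum_t\varpi_t(a'\Delta_tv)^2+O(\rho)\ge cG(a)-o(1).
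\]
By Cauchy--Schwarz, the first term of \eqref{eq:Omega} is at least $cG(a)^2-o(1)$ in direction $a$. With \eqref{eq:rank}, this gives $a'\Omega_na\ge c$.

\emph{Step 3: Normality.} In $a'Q/\sqrt N$, link terms have coefficients $O((nd)^{-1/2})$ and triangle terms have coefficients $O(d^{-3/2})$. Consider a joint cumulant of $k_1$ link terms and $k_3$ triangle terms, with $k_1+k_3\ge3$. It vanishes unless the terms are connected through shared dyads and every dyad is used at least twice. If their union has $\mathsf v$ vertices and $\mathsf e$ edges, it is $O(\rho^{\mathsf e})$, and $\mathsf e\le(k_1+3k_3)/2$.

When $k_3=0$ the union is one dyad, and the total contribution is $O(N^{1-k_1/2})=o(1)$. When $k_3\ge1$ we have $\mathsf v\le\mathsf e$, with equality only for a single triangle. Each isomorphism type contributes
\[
O\big(n^{\mathsf v-\mathsf e-k_1/2}\,d^{\,\mathsf e-(k_1+3k_3)/2}\big).
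\]
Both exponents are nonpositive, and both vanish only if $(k_1,k_3)=(0,2)$. All cumulants of order at least three therefore tend to zero. The method of moments completes the proof.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:bias}}

\begin{proof}
We work in the coordinates $\vartheta=(\beta',s\gamma)'$.

\emph{Step 1: The Hessian.} We show that $-\nabla^2L/N=H_n+o_P(1)$ uniformly on local sets, where
\[
H_n=\frac1{N^2}\sum_tp_{ij}p_{hk}\Lambda'(\Delta_tZ'\beta_0)\Big[\Delta_tv\,\Delta_tv'+\frac{\iota\iota'}{s^2}\sum_{e\in\{ij,hk,ik,jh\}}\bar\kappa_em_e\Big].
\]
The left side is dominated by $CN^{-2}\sum_t\bar Y_{ij}\bar Y_{hk}\bar V_t^2$, which has bounded mean. As in Case 1 of Lemma \ref{lem:deriv}, we may drop the factors $1-Y_e$ and apply \eqref{eq:rep}.

Expanding the common-friend sums gives finitely many normalized subgraph counts, each of bounded scale. Terms in which two different dyads of $t$ share the same outside friend have mean $O(\rho)$. Every other graph has at most one cycle per component, with one exception: two triangles sharing an edge. That term has scale $\rho^2/s^2\le d^2/n$, so it is negligible when $d\le n^{1/4}$. When $d>n^{1/4}$, \eqref{eq:count} applies to it because $n^4\rho^5=d^5/n\to\infty$.

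All the counts may thus be replaced by their means. This gives $H_n$, since $\Var X_e^0=\bar\kappa_em_e(1+o(1))$ and $\bar\kappa_em_e\asymp1/n$. The matrix $H_n$ is bounded, and its $\beta$ block has eigenvalues at least $c$. Under Assumption \ref{ass:rank}, \eqref{eq:rank} shows that all its eigenvalues are at least $c$.

We use the following consequence of concavity. Suppose that a concave function has gradient of norm $G$ at a point, and curvature at least $b$ on a ball of radius greater than $2G/b$ around it. Then its maximizer is within $2G/b$ of that point.

\emph{Step 2: The penalty.} By \eqref{eq:X}, the gradient of $L(\beta,0)$ at $\beta_0$ differs from $\sum_eZ_er_e$ by $O_P(N\rho)$. Step 1 and Proposition \ref{prop:moment} give $\check\beta-\beta_0=O_P(\rho+N^{-1/2})$. Therefore
\[
\hat B-B=O_P(d\rho+\sqrt\rho)=o_P(\sqrt I).
\]
By Proposition \ref{prop:exp}, the gradient of the penalized criterion at the truth is $Q+o_P(\sqrt N)=O_P(\sqrt N)$.

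\emph{Step 3: Consistency.} On a local set, $-\nabla^2L/N$ is positive semidefinite. With probability tending to one it is bounded, and its $\beta$ block has eigenvalues at least $c$. It therefore has curvature at least $c$ in every unit direction $a$ with $|a'\iota|\le c'$, for a small constant $c'$. In all other directions the penalty adds at least $c'^2\hat B/I\ge cd/I$.

The penalized criterion thus has curvature at least $cNd/I$. It follows that
\[
|\hat\vartheta-\vartheta_0|=O_P\big(I/(d\sqrt N)\big)=O_P(s\sqrt I/d).
\]
The balls used here lie in a local set, because $\sqrt I/d=(1/d+\rho)^{1/2}\to0$. This proves Theorem \ref{thm:main}(i).

\emph{Step 4: Normality.} Under Assumption \ref{ass:rank}, the curvature is at least $cN$. Expanding the first-order condition gives
\[
\sqrt N(\hat\vartheta-\vartheta_0)=(H_n+\iota\iota'B_n/I)^{-1}Q/\sqrt N+o_P(1).
\]
Also $\hat H/N=H_n+\iota\iota'B_n/I+o_P(1)$.

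For $\hat\Omega$, replace $\hat\psi_e$ by the right side of \eqref{eq:psi} and $Y_e$ by $Y^0_e$. The resulting counts involve one link, one triangle, or two triangles sharing an edge. They concentrate as in Step 1, so
\[
\frac1N\sum_eY_e\hat\psi_e\hat\psi_e'=\frac1N\sum_ep_e\ell_e\ell_e'+\frac{\iota\iota'}I\sum_\tau p_\tau\sum_{e\in\tau}\omega_e^2\bar\kappa_e^2+o_P(1).
\]
By \eqref{eq:rep} and \eqref{eq:count}, the second part of $\hat\Omega/N$ supplies the cross terms of $\omega_\tau^2$ in \eqref{eq:Omega}. Hence $\hat\Omega/N=\Omega_n+o_P(1)$. Proposition \ref{prop:exp} now gives Theorem \ref{thm:main}(ii), since the studentized statistic is invariant to rescaling the coordinates.

\emph{Step 5: No penalty.} The gradient of $L/N$ at the truth is $\iota s\gamma_0B/I+O_P(N^{-1/2})$. Its norm is $O_P(s)$, and balls of radius $O(s)$ lie in local sets. Therefore
\[
\tilde\vartheta-\vartheta_0=(H_n^{-1}+o_P(1))\big(\iota s\gamma_0B/I+O_P(N^{-1/2})\big).
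\]
This proves the expansion in Theorem \ref{thm:bias} with $\lambda_n=(\iota'H_n^{-1}\iota)B_n/I\asymp d/I$.

In the homogeneous case, $p_e=p$, $\bar\kappa_e=\bar\kappa$ and $\Delta_tm=0$. There are asymptotically $n^4/4$ tetrads, and $H_n$ is block diagonal. Then
\[
\iota'H_n\iota=(1+o(1))\frac{n^5p^4\bar\kappa^2}{4NI},\qquad B_n=(1+o(1))\frac{n^5p^4\bar\kappa^2}{2N},
\]
so $\lambda_n\to2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}

\begin{proof}
(i) By Harris's inequality, decreasing events of independent indicators are positively correlated. So $\bar Y$ is triangle-free with probability at least $(1-C\rho^3)^{n^3}\ge c$. On this event $\cR=\{Y^0\}$ for every $|\gamma|\le K$.

(ii) When $\gamma=0$, links are independent. The Kullback--Leibler divergence between the two laws in the second term is $O(h^2)$, and Pinsker's inequality applies.

For the first term, let $\gamma=h/\sqrt I$ and $P_0=P_{(\beta_0,0)}$. In the clipped game at $(\beta_0,\gamma)$, define
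\[
P^+(y)=\Prob(y\text{ is pairwise stable}),\qquad P^-(y)=\Prob(\cR=\{y\})\le P^+(y).
\]
Under any selection, $P_{(\beta_0,\gamma)}$ dominates $P^-$ up to total mass $o(1)$, which accounts for clipping. Moreover,
\begin{equation}\label{eq:overlap}
\sum_y\min\{P_0(y),P^-(y)\}\ge1-\E_0\big|\log(P^+/P_0)\big|-\E_0[1-P^-/P^+].
\end{equation}
It suffices to bound the last two terms by $Ch+o(1)$.

Since $P^+(y)=\prod_e\Lambda(\pi_e(y))^{y_e}(1-\Lambda(\pi_e(y)))^{1-y_e}$, we have
\[
\log\frac{P^+}{P_0}=\gamma\sum_e\phi_e(y)(y_e-p_e)+O\Big(\gamma^2\rho\sum_e\phi_e(y)^2\Big).
\]
The remainder has mean $O(h^2)$ by \eqref{eq:X}. Because $\phi_e$ does not depend on $y_e$, the second moment of the first sum is at most
\[
\sum_ep_e\E_0\phi_e^2+\sum_{e\sim f}p_ep_f\E_0|\partial_f\phi_e\,\partial_e\phi_f|\le CI+Cn^3\rho^2(\rho+s^2)/d^2\le CI.
\]
So the first expectation in \eqref{eq:overlap} is $O(h)$.

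For the second, draw $y$ from $P_0$, and then draw the shocks conditional on $y$ being stable at $(\beta_0,\gamma)$. The expectation equals the probability that $\cR$ is not a singleton in this experiment. Given $y$, the shocks are independent truncated logistic variables. Given also $\bar Y$, those of potential links have densities at most $C$. Lemma \ref{lem:cavity}(a) therefore applies, and $W$ can be replaced by $C\gamma W$ in its proof.

Every cycle has at least two steps. On $\cG$, the conditional expected number of links with $|\cR_e|=2$ is thus at most $C\gamma^2d^{-1}\sum_e\bar Y_e\bar X_e$. In this experiment $\bar Y$ is stochastically dominated by an Erd\H{o}s--R\'enyi graph of twice its usual density. Since $\cG$ is a decreasing event and the sum is increasing, the required probability is at most
\[
C\gamma^2N\rho/d+o(1)=Ch^2d/I+o(1)\le Ch^2+o(1).\qedhere
\]
\end{proof}

\end{document}
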